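# Dependence and Decidability for Unbounded Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most behavioural equivalences are undecidable on unbounded Petri nets, whether they ignore causality or preserve the whole causal order. Structure-preserving bisimilarity, also known as causal-net bisimilarity, escapes the known reductions, and its decidability has remained open. Its definition confines every answer in the bisimulation game to the part of the state touched by the challenge. Using this locality, we prove that structure-preserving bisimilarity is decidable on all finite place/transition nets, that it is 2-EXPTIME-complete, and that it is effectively definable in Presburger arithmetic. With keys attached to tokens, so that direct dependence between events can be read from transition labels, the method also decides two coarser equivalences, as well as history-preserving bisimilarity on nets without causal shortcuts. Lastly, we show that the linear-time counterpart, equality of causal nets, is undecidable.

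**Keywords:** Concurrency, Petri nets, Keys, Dependence, Causality, Bisimulation, Decidability, Complexity

## 1 Introduction

Place/transition nets are a standard model for systems with an unbounded number of concurrent components. Reachability and coverability can be decided for them, but comparing two nets is much harder: bisimilarity is undecidable [12], and so is History-Preserving (HP) bisimilarity [6]. Van Glabbeek's Structure-Preserving (SP) bisimilarity [7] refines both. It was designed to be compositional and to respect causality, branching time and inevitability. Whether it is decidable on unbounded nets is an open problem [4; 10, Sect. 7]. This paper solves the problem and determines its exact complexity.

The solution rests on the locality of the SP bisimulation game. To extend it to a coarser equivalence, we use an idea of Aubert, Phillips and Ulidowski [1]. If transition labels carry keys and record where an action comes from, then dependence can be defined on the labels alone, and a bisimulation can test dependence instead of causal order. On nets, this change has an algorithmic effect. A defender who must preserve only the causal order may consume old tokens that the attacker never touched, and the undecidability proofs use this freedom to punish a false claim that a counter is zero. A defender who must preserve direct dependence has to use the keys that the attacker used. Tokens with other keys can then only help the attacker, and the game becomes solvable.

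We begin by equipping nets with keys and proof labels (Section 3) and defining the bisimulations (Section 4). We then present a class of games that captures locality (Section 5) and instantiate it. This gives the main result, that SP bisimilarity is 2-EXPTIME-complete (Theorem 6.6), and the decidability of two coarser equivalences (Theorem 6.4). Section 7 examines the two neighbouring equivalences, obtained by closing dependence transitively and by passing to linear time. Proofs are in Appendices A–D.

## 2 Background and Related Work

Jančar [12] proved bisimilarity undecidable for labelled nets. Esparza [6] observed that the proof covers every equivalence between bisimilarity and fully concurrent bisimilarity [3], the net version of HP bisimilarity. The latter is decidable on safe nets [21], on bounded nets [16], and on Basic Parallel Processes (BPP), where each transition consumes a single token [14, 9].

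SP bisimilarity [7] is a branching-time version of Olderog's causal equivalence [17], and it coincides with causal-net bisimilarity [7, 10]. It was known to be decidable on bounded nets and on BPP nets [4, 9, 10, 11]. Cesco and Gorrieri [4] introduced the slightly coarser i-causal-net bisimilarity and decided it on bounded nets. On arbitrary nets, Gorrieri [8] decided the strictly finer place bisimilarity [2]. His procedure searches the finitely many relations on places, whereas an SP bisimulation is in general an infinite object.

Keys come from reversible process calculi [18], and names that record the origin of tokens also appear in [16]. Our use of keyed proof labels to define a dependence-based bisimulation follows [1], although we use none of its theorems. The bisimulation of [1] tests dependence on maximal events, while ours tests all direct dependences.

The games of Section 5 are a presentation of alternating vector addition systems [5], and are close to the games of [20]. The bound we prove for them is Rackoff's argument [19], which Courtois and Schmitz [5] adapted to alternation. We give the proof because our games are much larger than the nets they come from, so the role of each parameter matters. Our lower bound combines the hardness theorem of [5] with the Defender's forcing technique of Jančar and Srba [13].

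In summary, earlier procedures for SP bisimilarity needed either a bound on the number of tokens or the absence of synchronisation. We remove both assumptions.

## 3 Petri Nets with Keys and Proof Labels

This section recalls nets and refines their firing rule, so that each token remembers the event that produced it.

We write $\mathbb N^A$ for the multisets over a finite set $A$, with $+$, $-$, $\le$ and $\min$ taken componentwise. The size of $m$ is $|m|$ and the empty multiset is $\emptyset$. The singleton on $a$ is $[a]$, or simply $a$ when $a$ is a place.

**Definition 3.1 (Net).** A *net* has a finite set $S$ of places and a finite set $T$ of transitions. Each $t\in T$ has a preset ${}^\bullet t\in\mathbb N^S$, an action $\ell(t)$ and a postset $t^\bullet\in\mathbb N^S$, and is displayed as ${}^\bullet t\xrightarrow{\ell(t)}t^\bullet$. A *marking* is an element $m$ of $\mathbb N^S$. If ${}^\bullet t\le m$, then $t$ can fire at $m$, leading to $m-{}^\bullet t+t^\bullet$.

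We compare two markings of one net, which covers the case of two nets by disjoint union. Numbers in inputs are written in binary.

**Definition 3.2 (Keyed markings and proof labels).** A *keyed marking* is a sequence $X=(X_0,\dots,X_n)$ of markings, where $X_k$ holds the tokens with *key* $k$. A *proof label* at $X$ is a tuple $\theta=(t;u_0,\dots,u_n)$ with $u_k\le X_k$ for all $k$ and $\sum_k u_k={}^\bullet t$. It gives the step
$$X\xrightarrow{\ \theta\ }(X_0-u_0,\dots,X_n-u_n,\,t^\bullet).$$
A *run* from $m$ is a sequence $r=\theta_1\cdots\theta_n$ of consecutive steps starting at $(m)$. Its *events* are $1,\dots,n$. The empty run is $\varepsilon$.

Initial tokens thus have key $0$, and the tokens produced by event $j$ have key $j$. A run ending in $X$ can be extended using $t$ exactly when $t$ can fire at $\sum_kX_k$.

**Definition 3.3 (Dependence and causality).** For $\theta=(t;u_0,\dots,u_n)$, let $\mathsf{dep}(\theta)=\{k\ge1\mid u_k\ne\emptyset\}$. In a run $r$, event $j$ *depends directly* on event $i$, written $i\lhd_r j$, if $i\in\mathsf{dep}(\theta_j)$. The *causal order* $<_r$ is the transitive closure of $\lhd_r$.

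**Example 3.4.** Consider the transitions
$$p\xrightarrow{a}q+x,\quad q\xrightarrow{b}z,\quad z+x\xrightarrow{c}\emptyset,\qquad p'\xrightarrow{a}q',\quad q'\xrightarrow{b}z',\quad z'\xrightarrow{c}\emptyset .$$
Each of $p$ and $p'$ has one maximal run, with actions $abc$ and causal order $1<2<3$. However, $1\lhd3$ holds only in the run from $p$.

## 4 SP, ICN and DD Bisimulations

We first define the bisimulations that compare runs. They differ in how much of a proof label they observe.

**Definition 4.1 (Matching runs).** Let $r$ and $s$ be runs of the same length from $m_1$ and $m_2$, with $j$-th labels $(t_j;u_{j,0},\dots,u_{j,j-1})$ and $(t'_j;u'_{j,0},\dots,u'_{j,j-1})$. They are *I-matching* if $\ell(t_j)=\ell(t'_j)$ for all $j$. Two I-matching runs are

- *HP-matching* if ${<_r}={<_s}$;
- *DD-matching* (for Direct Dependence) if ${\lhd_r}={\lhd_s}$;
- *ICN-matching* if $|m_1|=|m_2|$, $|t_j^\bullet|=|t_j'^\bullet|$ and $|u_{j,k}|=|u'_{j,k}|$ for all $j$ and $k$.

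**Definition 4.2 (Bisimulations on runs).** Let $\mathrm E$ be one of I, HP, DD and ICN. An *E bisimulation* between $m_1$ and $m_2$ is a set $\mathcal R$ of E-matching pairs of runs such that $(\varepsilon,\varepsilon)\in\mathcal R$ and, for every $(r,s)\in\mathcal R$:

1. for each run $r\theta$ there is $\theta'$ with $(r\theta,s\theta')\in\mathcal R$;
2. for each run $s\theta'$ there is $\theta$ with $(r\theta,s\theta')\in\mathcal R$.

We write $m_1\sim_{\mathrm E}m_2$ if such a set exists.

**Remark 4.3.** The relation $\sim_{\mathrm I}$ is ordinary interleaving bisimilarity. The relation $\sim_{\mathrm{HP}}$ is fully concurrent bisimilarity [3], with events numbered in the order in which they are played.

The relation $\sim_{\mathrm{ICN}}$ is the keyed form of i-causal-net bisimilarity [4]. There, the players build a common causal net in which a condition is assigned a place only when it is consumed. Unconsumed conditions with the same producer are therefore interchangeable. An answer has to take the same number of tokens from each producer as the challenge did, and to create the same number.

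SP bisimulation observes more. In effect, each token has a key of its own, shared with exactly one token on the other side. Forgetting the names of these keys leaves a multiset of pairs of places.

**Definition 4.4 (SP bisimulation [7]).** A *linking* is a multiset $l\in\mathbb N^{S\times S}$. Its projections are the markings $\pi_1(l)$ and $\pi_2(l)$.

A set $\mathcal B$ of linkings is an *SP bisimulation* if, whenever $l\in\mathcal B$, $g\le l$, $i\in\{1,2\}$ and $\pi_i(g)={}^\bullet t$, there are a transition $t'$ and a linking $o$ such that
$$\ell(t')=\ell(t),\qquad \pi_{3-i}(g)={}^\bullet t',\qquad \pi_i(o)=t^\bullet,\qquad \pi_{3-i}(o)=t'^\bullet \tag{1}$$
and $l-g+o\in\mathcal B$. We write $m_1\sim_{\mathrm{SP}}m_2$ if some SP bisimulation contains a linking $l$ with $\pi_1(l)=m_1$ and $\pi_2(l)=m_2$.

**Proposition 4.5 (Hierarchy).** ${\sim_{\mathrm{SP}}}\subseteq{\sim_{\mathrm{ICN}}}\subseteq{\sim_{\mathrm{DD}}}\subseteq{\sim_{\mathrm{HP}}}\subseteq{\sim_{\mathrm I}}$.

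**Example 4.6.** The first three inclusions are strict.

- Take $z+p\xrightarrow{a}\emptyset$, $z+p\xrightarrow{b}\emptyset$, $z'+p'\xrightarrow{a}\emptyset$ and $z'+q'\xrightarrow{b}\emptyset$. Then $z+p+q\sim_{\mathrm{ICN}}z'+p'+q'$. These markings are not SP bisimilar, since a linking would have to pair $\{z,p\}$ with both $\{z',p'\}$ and $\{z',q'\}$.
- With $p\xrightarrow{a}\emptyset$ and $p'\xrightarrow{a}x$, the markings $p$ and $p'$ are DD bisimilar but not ICN bisimilar.
- In Example 3.4, $p$ and $p'$ are HP bisimilar but not DD bisimilar.

## 5 Basics of Local Games

We now isolate the property that will give decidability. In a local game, the attacker selects a part of the position, and the options of the defender depend on that selection only.

**Definition 5.1 (Local game).** A *local game* has a finite nonempty set $C$ of *controls*, a finite set $L$ of *links*, and a finite set of *challenges* $(q,g,O)$. Here $q\in C$, the *guard* $g$ belongs to $\mathbb N^L$, and $O\subseteq C\times\mathbb N^L$ is a finite, possibly empty, set of *outcomes*.

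A *position* is a pair $(q,v)\in C\times\mathbb N^L$. The challenge $(q,g,O)$ is *enabled* at $(q,v)$ if $g\le v$. Its *successors* are then the positions $(q',v-g+o)$ with $(q',o)\in O$.

Let $W_0=\emptyset$, and let $W_{n+1}$ consist of the positions with an enabled challenge whose successors all lie in $W_n$. The *winning* positions are those in $W=\bigcup_nW_n$. A set $Z$ of positions is *safe* if every challenge enabled at a position of $Z$ has a successor in $Z$.

So $W_n$ contains the positions from which the attacker can leave the defender without an answer within $n$ rounds. Throughout, $c=|C|$, $d=|L|$, and $w\ge1$ bounds the entries of all guards. We write $\min(v,b)$ for $v$ with every entry capped at the number $b$.

**Lemma 5.2 (Safe sets).** The complement of $W$ is the largest safe set.

**Lemma 5.3 (Monotonicity and truncation).** If $(q,v)\in W_n$ and $v'\ge\min(v,nw)$, then $(q,v')\in W_n$.

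In particular, each $W_n$ is upward closed. By Dickson's lemma the chain $W_0\subseteq W_1\subseteq\cdots$ therefore stabilises. The next result says when.

**Proposition 5.4 (Solving local games, after [19, 5]).** Let $H=(2cw)^{(d+2)!}$.

1. $W=W_H$.
2. Let $F$ be the set of winning positions whose entries are at most $Hw$. Then $(q,v)\in W$ if and only if $f\le v$ for some $(q,f)\in F$.
3. $F$ is computable in time polynomial in the size of the game and in $(2cw)^{(d+3)!}$.

## 6 Decidability and Complexity of the Bisimilarities

### 6.1 Instantiating Local Games to SP Bisimulation

Condition (1) mentions the selected part $g$, but not the rest of the linking $l$. SP bisimulations are therefore the safe sets of a local game with links $S\times S$. This game has exponentially many challenges but only polynomially many links.

**Theorem 6.1 (Finitely many obstructions).** Given a net, one can compute in doubly exponential time a finite set $F$ of linkings such that the largest SP bisimulation is
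$$\{\,l\mid f\not\le l\text{ for all }f\in F\,\}.$$

**Corollary 6.2 (Decidability and definability).** SP bisimilarity is decidable in doubly exponential time. Moreover, from a net one can compute a formula of Presburger arithmetic that defines $\sim_{\mathrm{SP}}$ on all its markings.

Parameterised questions are thus decidable as well. An example is whether $m_1+n\,m_1'\sim_{\mathrm{SP}}m_2+n\,m_2'$ holds for every $n$.

**Example 6.3.** Take $x\xrightarrow{a}\emptyset$, $y\xrightarrow{a}\emptyset$ and $3x\xrightarrow{b}\emptyset$. The linking $n[(x,y)]$ belongs to an SP bisimulation exactly when $n\le2$, and $3[(x,y)]$ is an obstruction. So the largest SP bisimulation need not be closed under sums, and cannot in general be described by a relation on places.

### 6.2 Key-Based Games for DD and ICN Bisimulations

For DD and ICN bisimulations, tokens are not paired individually. Instead, each key $k\ge1$ contributes one link $(X_k,Y_k)$, which holds what is left on each side of the tokens produced by event $k$. Only finitely many such links are possible, since $X_k$ and $Y_k$ are contained in postsets. The remaining initial tokens form the control.

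The requirement $\mathsf{dep}(\theta)=\mathsf{dep}(\theta')$ now says that a challenge and its answer touch the same links. This makes the game local.

**Theorem 6.4 (Direct dependence is decidable).** DD bisimilarity and ICN bisimilarity are decidable in triply exponential time. For each fixed $b$, they are decidable in doubly exponential time on nets whose postsets have size at most $b$.

### 6.3 A Matching Lower Bound

One reduction serves for all the equivalences above.

**Proposition 6.5 (Hardness).** Every relation between $\sim_{\mathrm{SP}}$ and $\sim_{\mathrm I}$ is 2-EXPTIME-hard. This holds even if all presets and postsets are sets of at most two places, and both markings consist of one token.

Combining this with Proposition 4.5, Corollary 6.2 and Theorem 6.4 gives our main result.

**Theorem 6.6 (Complexity).** SP bisimilarity, and hence causal-net bisimilarity, is 2-EXPTIME-complete on finite place/transition nets. For each fixed $b\ge2$, DD bisimilarity and ICN bisimilarity are 2-EXPTIME-complete on nets whose postsets have size at most $b$.

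## 7 HP Bisimilarity and Causal Equivalence

### 7.1 From Dependence to Causal Order

HP bisimilarity differs from DD bisimilarity only by a transitive closure, and yet it is undecidable [12, 6]. The information lost in that closure is of the kind seen in Example 3.4.

**Definition 7.1 (Shortcuts).** A run $r$ has a *shortcut* if it has events $i<_ri'$ and $j$ with $i\lhd_rj$ and $i'\lhd_rj$. A marking is *shortcut-free* if no run from it has a shortcut.

**Example 7.2.** Every marking of a BPP net is shortcut-free. So is $p+q$ in the net
$$p\xrightarrow{a}p+x,\qquad q\xrightarrow{b}q+y,\qquad x+y\xrightarrow{c}z,$$
which is unbounded and uses synchronisation. Indeed, an $a$-event and a $b$-event are never causally ordered.

**Theorem 7.3 (HP bisimilarity without shortcuts).** It is decidable whether a marking is shortcut-free. On shortcut-free markings, $\sim_{\mathrm{HP}}$ coincides with $\sim_{\mathrm{DD}}$, and is therefore decidable.

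### 7.2 From Branching Time to Linear Time

Observing the flow of tokens is not enough for decidability. The defender must also answer without knowing the rest of the run.

**Definition 7.4 (Causal equivalence [17, 7]).** A *process* of $m$ consists of a finite acyclic net and a map $\rho$. The places and transitions of this net are called *conditions* and *events*. Its arcs have weight one, and each condition has at most one producer and at most one consumer. The map $\rho$ sends conditions to places and events to transitions so that, as multisets:

- the conditions without a producer are sent to $m$;
- the inputs and outputs of each event $e$ are sent to ${}^\bullet\rho(e)$ and $\rho(e)^\bullet$.

The *causal net* of the process is obtained by labelling each event $e$ with $\ell(\rho(e))$ and forgetting $\rho$. Two markings are *causally equivalent* if they have the same causal nets up to isomorphism.

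**Theorem 7.5 (Linear time is undecidable).** Causal equivalence is undecidable, even under the restrictions of Proposition 6.5.

As in [12], the proof uses a net that simulates a counter machine but may cheat on zero tests. Here the cheat is exposed by marking one token in advance, which leaves the causal net unchanged.

## 8 Conclusion

Reading dependence from keyed labels explains why SP bisimilarity behaves so differently from HP bisimilarity on unbounded nets. Once direct dependence must be preserved, an answer cannot reach beyond the tokens selected by the challenge and a finite control. Inequivalence then has finitely many minimal causes. Decidability is lost if dependence is replaced by its transitive closure, and also if bisimulation is replaced by equality of causal nets.

One gap remains. When postsets are arbitrarily large, we have placed DD and ICN bisimilarity only between 2-EXPTIME and 3-EXPTIME. It would also be useful to know which treatments of silent transitions preserve locality.

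## A Section 4: Proof of the Hierarchy

**Proof of Proposition 4.5.** ICN-matching runs are DD-matching, because $|u_{j,k}|$ determines whether $u_{j,k}$ is empty. DD-matching runs are HP-matching, and these are I-matching. This gives the last three inclusions.

For the first, let $\mathcal B$ be an SP bisimulation witnessing $m_1\sim_{\mathrm{SP}}m_2$. Consider ICN-matching runs $r$ and $s$ ending in $(X_0,\dots,X_n)$ and $(Y_0,\dots,Y_n)$. Put $(r,s)$ in $\mathcal R$ if there are linkings $l_0,\dots,l_n$ with
$$\pi_1(l_k)=X_k,\qquad\pi_2(l_k)=Y_k,\qquad\textstyle\sum_kl_k\in\mathcal B.$$
The two projections of a linking have the same size, so $(\varepsilon,\varepsilon)\in\mathcal R$.

Let $(r,s)\in\mathcal R$, and let $\theta=(t;u_0,\dots,u_n)$ extend $r$. Choose $g_k\le l_k$ with $\pi_1(g_k)=u_k$. Definition 4.4, applied to $g=\sum_kg_k$, gives $t'$ and $o$. Then $\theta'=(t';\pi_2(g_0),\dots,\pi_2(g_n))$ extends $s$.

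We have $|\pi_2(g_k)|=|u_k|$ and $|t^\bullet|=|o|=|t'^\bullet|$, so $r\theta$ and $s\theta'$ are ICN-matching. The linkings $l_0-g_0,\dots,l_n-g_n,o$ show that $(r\theta,s\theta')\in\mathcal R$. Extensions of $s$ are symmetric. ∎

## B Section 5: Proofs for Local Games

The operator taking $W_n$ to $W_{n+1}$ is monotone. Hence the sets $W_n$ increase, and they are constant from the first $n$ with $W_n=W_{n+1}$.

**Proof of Lemma 5.2.** A safe set is disjoint from each $W_n$, by induction on $n$. Conversely, suppose that a position has an enabled challenge with all its successors in $W$. There are finitely many successors, so they lie in one $W_n$, and the position lies in $W_{n+1}$. Hence the complement of $W$ is safe. ∎

**Proof of Lemma 5.3.** We use induction on $n$, the case $n=0$ being vacuous. Let $(q,g,O)$ witness $(q,v)\in W_{n+1}$, and let $v'\ge\min(v,(n+1)w)$. Since $g\le v$ and the entries of $g$ are at most $w$, we have $g\le v'$.

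In each coordinate, $v'$ is at least $v$ or at least $(n+1)w$. So, for every $(q',o)\in O$,
$$v'-g+o\ \ge\ \min(v-g+o,\ nw).$$
By the induction hypothesis, all successors from $(q,v')$ lie in $W_n$. ∎

**Proof of Proposition 5.4.**

*Item 1.* Fix $c$ and $w$, and define
$$h_0=c,\qquad h_d=h_{d-1}+c\,(w\,h_{d-1})^d .$$
We show by induction on $d$ that $W=W_{h_d}$ in every game with these parameters and $d$ links. If $d=0$, there are only $c$ positions, and the claim follows.

Let $d\ge1$. For a link $j$, delete coordinate $j$ from all guards and outcomes. Write $W^j_n$ for the sets of the resulting game, and $v^j$ for $v$ with coordinate $j$ deleted. We have:

- (a) if $(q,v)\in W_n$, then $(q,v^j)\in W_n^j$;
- (b) if $(q,v^j)\in W_n^j$ and $v(j)\ge nw$, then $(q,v)\in W_n$.

Both follow by induction on $n$, using the same challenge in the two games. For (a), deleting a coordinate preserves enabledness and commutes with taking successors. For (b) with $n\ge1$, the challenge is enabled at $(q,v)$ because $v(j)\ge w\ge g(j)$, and coordinate $j$ of every successor is at least $(n-1)w$.

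Put $h=h_{d-1}$. Suppose that $(q,v)\in W$ and $v(j)\ge hw$ for some $j$. By (a) and the induction hypothesis on $d$, we get $(q,v^j)\in W_h^j$. By (b), $(q,v)\in W_h$.

So every position of $W\setminus W_h$ has all its entries below $hw$. There are at most $c(hw)^d$ such positions. The chain can therefore grow at most that many times after $W_h$, and $W=W_{h_d}$.

It remains to bound $h_d$. With $\beta=2cw$, we have $\beta h_0\le\beta^2$ and, for $d\ge1$,
$$\beta h_d\ \le\ \beta\cdot2c\,(wh_{d-1})^d\ \le\ \beta\,(\beta h_{d-1})^d\ \le\ (\beta h_{d-1})^{d+1}.$$
Thus $h_d\le\beta^{2(d+1)!}\le H$.

*Item 2.* For $n\le H$, Lemma 5.3 gives both directions of
$$(q,v)\in W_n\iff(q,\min(v,Hw))\in W_n. \tag{2}$$
If $(q,v)\in W=W_H$, take $f=\min(v,Hw)$. The converse holds because $W$ is upward closed.

*Item 3.* For $n=0,\dots,H$, tabulate $W_n$ on the $c(Hw+1)^d$ positions with entries at most $Hw$. Each table is obtained from the previous one by inspecting all challenges and looking up their successors through (2). The last table is $F$. The time bound follows from $(Hw+1)^{d+1}\le\beta^{(d+3)!}$. ∎

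## C Section 6: Proofs of the Upper and Lower Bounds

### C.1 Proofs of Theorem 6.1 and Corollary 6.2

**Proof of Theorem 6.1.** Take a single control, which we omit, and let $L=S\times S$. For each $i\in\{1,2\}$, each transition $t$ and each linking $g$ with $\pi_i(g)={}^\bullet t$, create a challenge with guard $g$. Its outcomes are the linkings $o$ that satisfy (1) for some $t'$.

Positions are linkings, and by Definition 4.4 the safe sets are exactly the SP bisimulations. By Lemma 5.2 and Proposition 5.4, the set $F$ has the stated property.

Let $w\ge1$ bound the entries of all presets and postsets, and let $d=|S|^2$. All guards and outcomes have entries at most $w$. So there are at most $2|T|(w+1)^d$ challenges, each with at most $(w+1)^d$ outcomes, and the game can be built in exponential time. Since $d$ and $\log w$ are polynomial in the input size, $(2w)^{(d+3)!}$ is doubly exponential. ∎

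**Proof of Corollary 6.2.** By Theorem 6.1, $m_1\sim_{\mathrm{SP}}m_2$ holds if and only if
$$\exists\,l\in\mathbb N^{S\times S}.\quad\pi_1(l)=m_1\ \wedge\ \pi_2(l)=m_2\ \wedge\ \bigwedge_{f\in F}\ \bigvee_{j\in S\times S}l(j)<f(j).$$
This is a Presburger formula. For given markings there are at most $(|m_1|+1)^{|S|^2}$ candidates for $l$, and we compare each of them with every member of $F$. ∎

### C.2 Proof of Theorem 6.4

Fix $m_1$ and $m_2$. We treat DD bisimulation first. Let
$$D=\{x\mid x\le t^\bullet\text{ for some }t\in T\},\qquad L=D\times D,\qquad C=\{(x,y)\mid x\le m_1,\ y\le m_2\}.$$

A *left request* consists of:

- a control $(x_0,y_0)$;
- a list of links $(x_1,y_1),\dots,(x_p,y_p)$, where $p\ge0$ and repetitions are allowed;
- a transition $t$ and markings $u_i\le x_i$ for $0\le i\le p$, with sum ${}^\bullet t$ and with $u_i\ne\emptyset$ for $i\ge1$.

A *reply* to it consists of a transition $t'$ with $\ell(t')=\ell(t)$ and markings $u'_i\le y_i$ for $0\le i\le p$, with sum ${}^\bullet t'$ and with $u'_i\neq\emptyset$ for $i\ge1$. The outcome of this reply is
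$$\Big((x_0-u_0,\ y_0-u'_0),\ \ [(t^\bullet,t'^\bullet)]+\sum_{i=1}^p[(x_i-u_i,\ y_i-u'_i)]\Big).$$
The request yields a challenge with control $(x_0,y_0)$, guard $\sum_{i=1}^p[(x_i,y_i)]$, and the outcomes of all its replies. *Right requests* are defined by exchanging the roles of the two components. The game consists of the challenges of all left and right requests.

For runs $r$ and $s$ from $m_1$ and $m_2$, ending in $(X_0,\dots,X_n)$ and $(Y_0,\dots,Y_n)$, define
$$\mathsf{pos}(r,s)=\Big((X_0,Y_0),\ \sum_{k=1}^n[(X_k,Y_k)]\Big).$$
Let $\theta$ extend $r$. Enumerate $\mathsf{dep}(\theta)$ as $k_1,\dots,k_p$ and put $k_0=0$. These data *induce* a left request: it has the transition of $\theta$, it has $(x_i,y_i)=(X_{k_i},Y_{k_i})$, and $u_i$ is what $\theta$ takes from key $k_i$.

**Lemma C.1 (Locality).** Let $r$ and $s$ be DD-matching.

1. The challenge of a left request is enabled at $\mathsf{pos}(r,s)$ if and only if the request is induced by some extension $\theta$ of $r$.
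2. For any such $\theta$, the successors of the challenge are exactly the positions $\mathsf{pos}(r\theta,s\theta')$ where $r\theta$ and $s\theta'$ are DD-matching.

The symmetric statements hold for right requests.

**Proof.** (1) The challenge of an induced request is enabled because the keys $k_i$ are distinct. Conversely, if the challenge is enabled, then $(x_0,y_0)=(X_0,Y_0)$, and there are distinct keys $k_1,\dots,k_p\ge1$ with $(X_{k_i},Y_{k_i})=(x_i,y_i)$. Let $\theta$ fire $t$, taking $u_0$ from key $0$, $u_i$ from key $k_i$, and nothing else. This label induces the request.

(2) The runs $r\theta$ and $s\theta'$ are DD-matching exactly when the new actions agree and $\mathsf{dep}(\theta')=\{k_1,\dots,k_p\}$. The second condition says that $\theta'$ takes some $u'_0\le y_0$ from key $0$, a nonempty $u'_i\le y_i$ from each $k_i$ with $i\ge1$, and nothing from any other key. Such labels correspond exactly to the replies.

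The two steps leave $(X_k,Y_k)$ unchanged for $k\notin\{k_0,\dots,k_p\}$, and they give the new key the link $(t^\bullet,t'^\bullet)$. Hence $\mathsf{pos}(r\theta,s\theta')$ is the successor determined by the reply. ∎

**Proof of Theorem 6.4.** By Lemma C.1, the image of a DD bisimulation under $\mathsf{pos}$ is safe. By the same lemma, if $Z$ is safe and contains $\mathsf{pos}(\varepsilon,\varepsilon)$, then the DD-matching pairs with position in $Z$ form a DD bisimulation. Lemma 5.2 now gives
$$m_1\sim_{\mathrm{DD}}m_2\iff((m_1,m_2),\emptyset)\notin W,$$
and Proposition 5.4 decides the right-hand side.

For the running time, note that $c$ and $d$ are at most exponential in the input size. Every request has $p\le|{}^\bullet t|$, so the guard bound $w$ is at most exponential too. Requests and replies are lists of at most exponentially many items of polynomial size. The game can therefore be built in doubly exponential time, and $(2cw)^{(d+3)!}$ is at most triply exponential.

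If postsets have size at most $b$, then $d\le(2^b|T|)^2$. For fixed $b$ this is polynomial, and the total time is doubly exponential.

For ICN bisimilarity, first check that $|m_1|=|m_2|$. Then keep only the replies with $|t'^\bullet|=|t^\bullet|$ and $|u'_i|=|u_i|$ for $0\le i\le p$. These correspond exactly to the extensions that keep ICN-matching runs ICN-matching. So Lemma C.1 and the rest of the argument apply with ICN in place of DD. ∎

### C.3 Proof of Proposition 6.5

An *alternating vector addition system with states* has a finite set $Q$ of states, a dimension $e$, finitely many *unary rules* $(q,z,p)\in Q\times\mathbb Z^e\times Q$, and *fork rules* $(q,p_1,p_2)\in Q^3$. Given a target state $q_{\mathrm f}$, the *accepting* configurations form the least subset of $Q\times\mathbb N^e$ such that:

- every $(q_{\mathrm f},v)$ is accepting;
- $(q,v)$ is accepting if, for some unary rule $(q,z,p)$, we have $v+z\ge0$ and $(p,v+z)$ is accepting;
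- $(q,v)$ is accepting if, for some fork $(q,p_1,p_2)$, both $(p_1,v)$ and $(p_2,v)$ are accepting.

**Theorem C.2 (State reachability, Courtois and Schmitz [5]).** Given such a system and states $q_0$ and $q_{\mathrm f}$, deciding whether $(q_0,0)$ is accepting is 2-EXPTIME-complete.

*Normal form.* We may assume that each update is zero or changes one counter by $\pm1$. To see this, replace each counter $x$ by counters $x_0,x_1,\dots$, one for each binary digit of the updates, representing the value $\sum_j2^jx_j$. Translate updates digit by digit. At every state, add loops that exchange one unit of $x_{j+1}$ for two units of $x_j$, and conversely.

Every new rule either preserves the represented configuration or simulates an old rule. Conversely, the loops connect all representations of a value, and an enabled old rule is enabled in some representation. So acceptance is preserved. Finally, cut each unary rule into a chain of unit updates through fresh states. The whole transformation takes polynomial time.

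*The net.* There is one place for each counter. The *control places* are $q$ and $q'$ for each state $q$, and $f_0,f_1,f_2$ for each fork $f$. Write $z=z^+-z^-$ for the decomposition of $z$ into positive and negative parts. The transitions are as follows.

- For each unary rule $\alpha=(q,z,p)$:
$$q+z^-\xrightarrow{\alpha}p+z^+,\qquad q'+z^-\xrightarrow{\alpha}p'+z^+ .$$
- For each fork $f=(q,p_1,p_2)$, each $i\in\{0,1,2\}$ and each $j\in\{1,2\}$:
$$q\xrightarrow{f}f_i,\qquad q'\xrightarrow{f}f_j,\qquad f_j\xrightarrow{j}p_j',\qquad f_i\xrightarrow{j}p_j\ \text{ if }i\ne j .$$
- For the target: $q_{\mathrm f}\xrightarrow{\mathit{win}}q_{\mathrm f}$.

This net meets the stated restrictions. We prove two claims.

*If $(q,v)$ is accepting, then $q+v\not\sim_{\mathrm I}q'+v$.* We use induction on the derivation of acceptance.

- If $q=q_{\mathrm f}$, only the left marking can perform $\mathit{win}$.
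- For a unary rule $\alpha=(q,z,p)$, the unique $\alpha$-steps lead to $p+(v+z)$ and $p'+(v+z)$, and the induction hypothesis applies.
- For a fork $f$, the attacker fires $q\xrightarrow{f}f_0$. The answer must lead to $f_j$ for some $j\in\{1,2\}$. The unique $j$-steps then lead to $p_j+v$ and $p_j'+v$, and the induction hypothesis applies.

*If $(q,v)$ is not accepting, then $q+v\sim_{\mathrm{SP}}q'+v$.* Let $\mathsf{id}(m)=\sum_sm(s)[(s,s)]$. Let $\mathcal B$ consist of:

1. all linkings $\mathsf{id}(m)$;
2. the linkings $[(q,q')]+\mathsf{id}(v)$ with $(q,v)$ not accepting;
3. the linkings $[(f_0,f_j)]+\mathsf{id}(v)$ with $f=(q,p_1,p_2)$, $j\in\{1,2\}$ and $(p_j,v)$ not accepting.

We check that $\mathcal B$ is an SP bisimulation. In a linking of type 1, every transition is answered by itself. In the other types, every challenge includes the one control link, because every transition consumes exactly one control token.

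In type 2 we have $q\ne q_{\mathrm f}$, so $\mathit{win}$ is not available. A transition of a unary rule $(q,z,p)$ is answered by its twin. This gives $[(p,p')]+\mathsf{id}(v+z)$, which is of type 2 because $(p,v+z)$ cannot be accepting. A fork transition to $f_1$ or $f_2$, on either side, is answered by moving to the same place, which gives type 1. The transition to $f_0$ is answered by moving to an $f_j$ with $(p_j,v)$ not accepting. Such a $j$ exists, and the result is of type 3.

In type 3, each side has exactly one transition for each of the actions $1$ and $2$. Action $j$ leads to type 2, and action $3-j$ leads to type 1.

By the two claims, any relation between $\sim_{\mathrm{SP}}$ and $\sim_{\mathrm I}$ relates $q_0$ and $q_0'$ exactly when $(q_0,0)$ is not accepting. Since 2-EXPTIME is closed under complement, Theorem C.2 gives the result. ∎

## D Section 7: Proofs for HP Bisimilarity and Causal Equivalence

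### D.1 Proof of Theorem 7.3

*Coincidence.* Let $r$ be a run without shortcuts. We show that $\lhd_r$ is the immediate predecessor relation of $<_r$.

An immediate predecessor is a direct dependence, because $<_r$ is the transitive closure of $\lhd_r$. Conversely, suppose that $i\lhd_rj$ and $i<_rk<_rj$. The last step of a $\lhd_r$-path from $k$ to $j$ gives an event $i'$ with $i<_ri'\lhd_rj$. This is a shortcut, a contradiction.

So $\lhd_r$ and $<_r$ determine each other. Runs from shortcut-free markings are therefore HP-matching exactly when they are DD-matching, and Theorem 6.4 applies.

*Deciding shortcut-freeness.* We build a net with places $S\times\{0,1,2\}$, whose second component we call the colour, and two further places $\mathit{pick}$ and $\mathit{found}$. It starts with $m$ in colour $0$ and one token on $\mathit{pick}$. For each transition $t$ and each decomposition ${}^\bullet t=v_0+v_1+v_2$, it has the following transitions, all of which consume $v_\kappa$ in colour $\kappa$.

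- If $v_1=v_2=\emptyset$, there are two. One produces $t^\bullet$ in colour $0$. The other also consumes $\mathit{pick}$, and produces $t^\bullet$ in colour $1$.
- Otherwise there is one. It produces $t^\bullet$ in colour $2$, and it also marks $\mathit{found}$ if both $v_1$ and $v_2$ are nonempty.

Take a run $r$ from $m$ with at most one selected event $i$. Give key $k$ colour $1$ if $k=i$, colour $2$ if $i<_rk$, and colour $0$ otherwise. This turns $r$ into a firing sequence of the new net, in which $i$ consumes $\mathit{pick}$. Conversely, every firing sequence arises in this way, by induction on its length: at each step, choose keyed tokens with the required places and colours.

An event marks $\mathit{found}$ exactly when it depends directly both on $i$ and on some $i'>_ri$. So $m$ is shortcut-free if and only if $\mathit{found}$ can never be marked. This is a coverability question, which is decidable [19]. ∎

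### D.2 Proof of Theorem 7.5

A two-counter machine has finitely many instructions $\alpha=(q,\mathit{op},p)$. Here $q$ and $p$ are states, and $\mathit{op}$ is $\mathit{inc}_j$, $\mathit{dec}_j$ or $\mathit{zero}_j$ for some $j\in\{1,2\}$. A decrement requires counter $j$ to be positive, and a zero test requires it to be zero. It is undecidable whether a state $q_{\mathrm h}$ can be reached from a state $q_0$ with both counters initially zero [15].

The net has places $x_1,x_2,y_1,y_2$, and a control place $q^\mu$ for each state $q$ and each *mode* $\mu\in\{0,1,2,\top\}$. Each instruction $\alpha=(q,\mathit{op},p)$ gives the following transitions, all with action $\alpha$.

| $\mathit{op}$ | Ordinary, for every mode $\mu$ | Special |
|---|---|---|
| $\mathit{inc}_j$ | $q^\mu\to p^\mu+x_j$ | $q^0\to p^j+y_j$ |
| $\mathit{dec}_j$ | $q^\mu+x_j\to p^\mu$ | $q^\top+y_j\to p^\top$ |
| $\mathit{zero}_j$ | $q^\mu\to p^\mu$ | $q^j\to p^\top$ |

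We also add $q_{\mathrm h}^\top\xrightarrow{\mathit{halt}}q_{\mathrm h}^\top$. We show that $q_0^\top$ and $q_0^0$ are causally equivalent if and only if the machine cannot reach $q_{\mathrm h}$.

Every transition consumes one control token and produces one. So the events of any process of these markings are totally ordered, and its causal net determines its sequence of actions.

*Suppose that the machine reaches $q_{\mathrm h}$*, by a sequence $\sigma$ of instructions. Then $q_0^\top$ can perform $\sigma$ followed by $\mathit{halt}$.

Consider any execution of $\sigma$ from $q_0^0$. The total number of tokens on $x_j$ and $y_j$ always equals the value of counter $j$. In mode $j\in\{1,2\}$ there is a token on $y_j$, so $\sigma$ performs no $\mathit{zero}_j$ in that mode. Mode $\top$ is therefore never reached, and $\mathit{halt}$ cannot follow. The two markings are not causally equivalent.

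*Suppose that the machine does not reach $q_{\mathrm h}$.* Renaming each $q^\mu$ to $q^\top$ and each $y_j$ to $x_j$ sends every transition to a transition with the same action. Hence every causal net of $q_0^0$ is a causal net of $q_0^\top$.

Conversely, take a process of $q_0^\top$. It uses only $\mathit{halt}$ and ordinary transitions of mode $\top$. If it has no $\mathit{halt}$ event, changing every mode to $0$ gives a process of $q_0^0$ with the same causal net.

Otherwise, the instructions before the first $\mathit{halt}$ lead from $q_0$ to $q_{\mathrm h}$, so they do not form a computation of the machine. Since the net enforces the condition on decrements, some zero test among them is false. That is, a $\mathit{zero}_j$ event $e$ occurs while some condition $b$ on $x_j$ has been produced and not yet consumed. Let $e'$ be the $\mathit{inc}_j$ event that produced $b$. Reassign places as follows:

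- send $b$ to $y_j$;
- give mode $0$ to the control conditions before $e'$;
- give mode $j$ to the control conditions between $e'$ and $e$;
- leave all other conditions unchanged.

The events $e'$ and $e$ now correspond to special transitions. So does the consumer of $b$, if there is one, since it occurs after $e$ and hence in mode $\top$. All $\mathit{halt}$ events occur after $e$, and every other event corresponds to an ordinary transition. The result is a process of $q_0^0$ with the same causal net, so the two markings are causally equivalent. ∎
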